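% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads

\topmatter
\title
A Chacon-type flow of transformations with infinite ergodic index
\endtitle
\abstract
A short proof is given of the Danilenko--Park theorem that some rank-one infinite measure preserving flow $(T_t)_{t\in\Bbb R}$ has all Cartesian powers of all $T_t$, $t\ne 0$, ergodic. The flow is defined by a one-line formula, with four cuts at every step.
\endabstract
\keywords Infinite ergodic index, rank-one flow, partial rigidity
\endkeywords
\subjclass Primary 37A40; Secondary 37A10, 37A25
\endsubjclass
\endtopmatter
\document

\head 0. Introduction
\endhead

A transformation or a flow has {\it infinite ergodic index} if each of its Cartesian powers is ergodic.
For a finite invariant measure this is just weak mixing.
For an infinite one it does not follow from the ergodicity of any single Cartesian power, as Kakutani and Parry showed \cite{KP}.
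Adams, Friedman and Silva found rank-one infinite measure preserving transformations with infinite ergodic index \cite{AFS}.
For rank-one flows in infinite measure, an ergodic Cartesian square was obtained in \cite{I--W} and infinite ergodic index in \cite{DaSo}.
Silva asked whether {\it every} nontrivial transformation of such a flow can have infinite ergodic index.
The answer is due to Danilenko and Park \cite{DaP}.

\proclaim{Theorem 0.1}
Some rank-one flow $T=(T_t)_{t\in\Bbb R}$ preserving an infinite $\sigma$-finite measure has the following property: $T_t\times\cdots\times T_t$ \rom{($p$ times)} is ergodic for all $t\ne0$ and $p\ge1$.
\endproclaim

The flow in \cite{DaP} is glued from initial segments of infinitely many auxiliary weakly mixing flows.
The length of each segment comes from a compactness argument, which makes a certain hitting time uniform in $t$.
No bound on these lengths is obtained, and \cite{DaP, 4.1} asks for an effective construction.
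Theorem~0.1 can also be derived by combining the main theorem of \cite{DaSo} with a result of \cite{I--W} (see 4.2 below), but then the work is done in \cite{DaSo}.

We give a direct proof that uses none of these results.
At every step, cut the tower into four equal columns and stack them with gaps $0$, $1$ and $\sqrt2$.
Then add spacers below and above to make the measure infinite.
Given a set invariant under $T_t\times\cdots\times T_t$, we look at its {\it stabilizer} in $\Bbb R^p$, which acts coordinatewise.
A single limit argument puts a translate of $\{0,1,\sqrt2\}^p$ into this closed subgroup.
Hence the stabilizer is all of $\Bbb R^p$, and the set is trivial.
Nothing has to be uniform in $t$, and no step of the construction is tuned to $p$.

The ingredients have a long history.
The comparison of two return times which differ by a fixed spacer is Chacon's idea \cite{Ch}.
It was carried over to flows, with an irrational spacer, in \cite{dJP}, and to infinite measure in \cite{AFS}; our example is modelled on these two.
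Inequality \thetag{2-2} below is the usual partial rigidity of rank-one systems (see, e.g., \cite{Da3}).
The way we use it is close to the method of weak limits (see, e.g., \cite{J--R}) and to Schmidt's essential values of cocycles \cite{Sc}.

\head 1. Preliminaries: rank-one actions and $(C,F)$-actions
\endhead

This section only fixes notation for a standard construction \cite{dJ}, \cite{Da1}, \cite{Da2}.

\definition{Definition 1.1}
A measure preserving action $T$ of $\Bbb R^d$ on a standard $\sigma$-finite measure space $(X,\mu)$ has {\it rank one} if there are cubes $F_n\subset\Bbb R^d$ with volumes tending to infinity, sets $X_n\subset X$ and measurable maps $\pi_n:X_n\to F_n$ such that
\roster
\item"(i)" $T_g\pi_n^{-1}(B)=\pi_n^{-1}(B+g)$ whenever $B$ and $B+g$ are Borel subsets of $F_n$;
\item"(ii)" if $\mu(A)<\infty$ then $\mu(A\triangle\pi_n^{-1}(B_n))\to0$ for some Borel sets $B_n\subset F_n$.
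\endroster
\enddefinition

Let $F_n=[0,h_n)^d$ and let $C_{n+1}\subset\Bbb R^d$ be finite sets with $\#C_{n+1}>1$, $n\ge0$.
Assume that
$$
\align
&\text{the cubes $F_n+c$, $c\in C_{n+1}$, are pairwise disjoint},\tag1-1\\
&F_n+C_{n+1}+[-n,n]^d\subset F_{n+1}.\tag1-2
\endalign
$$
Put $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$.
Its measure is the product of Lebesgue measure on $F_n$, divided by $\#C_1\cdots\#C_n$, and the uniform probabilities on the $C_k$.
The measure preserving injection $(f,c_{n+1},c_{n+2},\dots)\mapsto(f+c_{n+1},c_{n+2},\dots)$ identifies $X_n$ with a subset of $X_{n+1}$.
Let $(X,\mu)$ be the union of the increasing sequence $X_n$.
For $x\in X$ and $g\in\Bbb R^d$, write $x=(f,c_{n+1},\dots)\in X_n$ with $n$ so large that $f+g\in F_n$; this is possible by \thetag{1-2}.
Then
$$
T_gx:=(f+g,c_{n+1},\dots)
$$
does not depend on $n$.
We get a $\mu$-preserving action $T$ of $\Bbb R^d$, the {\it $(C,F)$-action} defined by $(C_{n+1},F_n)_{n\ge0}$.

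Let $\pi_n:X_n\to F_n$ be the first coordinate.
The sets $[B]_n:=\pi_n^{-1}(B)$, with $B\subset F_n$ Borel, are called {\it $n$-cylinders}.
They satisfy
$$
[B]_n=\bigsqcup_{c\in C_{n+1}}[B+c]_{n+1},\qquad
T_g[B]_n=[B+g]_n\ \text{ if }B+g\subset F_n.\tag1-3
$$
A Borel subset of $X_m$ that depends on finitely many coordinates is an $n$-cylinder for all large $n$.
So cylinders approximate every set of finite measure, and $T$ has rank one.
Moreover,
$$
\mu(T_gA\triangle T_vA)\to0\ \text{ as }g\to v\quad\text{whenever }\mu(A)<\infty.\tag1-4
$$
For cylinders this is the continuity of translations in $L^1(\Bbb R^d)$, by \thetag{1-2} and \thetag{1-3}.
The general case follows by approximation.

Finally, regrouping the coordinates identifies the action $(g_1,\dots,g_p)\mapsto T_{g_1}\times\cdots\times T_{g_p}$ on $(X,\mu)^p$ with the $(C,F)$-action of $\Bbb R^{dp}$ defined by the Cartesian powers $(C_{n+1}^p,F_n^p)_{n\ge0}$.
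We call it the {\it product action}.

\head 2. Two facts about stabilizers
\endhead

Let $T$ be a $(C,F)$-action of $\Bbb R^d$ and let $E\subset X$ be a measurable set, possibly of infinite measure.
The {\it stabilizer} of $E$ is the subgroup
$$
H:=\{g\in\Bbb R^d\mid\mu(T_gE\triangle E)=0\}.
$$
The first fact is the well-known ergodicity of $T$.

\proclaim{Lemma 2.1}
If $H=\Bbb R^d$ then $E$ is null or conull.
\endproclaim

\demo{Proof}
By \thetag{1-3}, the finite measure $B\mapsto\mu(E\cap[B]_n)$ on $F_n$ gives equal mass to dyadic subcubes of equal size.
So it is a multiple of Lebesgue measure: there is $\theta$ with $\mu(E\cap A)=\theta\mu(A)$ for all $n$-cylinders $A$.
Since $n$-cylinders are also $(n+1)$-cylinders, $\theta$ does not depend on $n$.
By approximation, the equality holds for all $A$ of finite measure.
Hence $1_E=\theta$ a.e. \qed
\enddemo

The second fact produces new elements of $H$.

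\proclaim{Lemma 2.2}
Let $\delta>0$ and let $n$ range over an infinite subset of $\Bbb N$.
Suppose that vectors $g_n\in\Bbb R^d$ satisfy
$$
\#\{c\in C_{n+1}\mid c+g_n\in C_{n+1}\}\ge\delta\,\#C_{n+1}.\tag2-1
$$
If $u_n\in H$ and $g_n-u_n\to v$, then $v\in H$.
In particular \rom{(take $g_n=0$)}, $H$ is closed.
\endproclaim

\demo{Proof}
For every set $A$ of finite measure,
$$
\liminf_n\mu(A\cap T_{g_n}A)\ge\delta\mu(A).\tag2-2
$$
Indeed, by approximation we may assume that $A$ is a cylinder.
For each large $n$ we can then write $A=[B]_n$.
By \thetag{1-3}, $A$ splits into the pieces $[B+c]_{n+1}$ of equal measure, and $T_{g_n}$ maps such a piece into $A$ whenever $c+g_n\in C_{n+1}$.
So \thetag{2-1} gives \thetag{2-2}.

Now let $A\subset E\setminus T_{-v}E$ have finite measure.
Then $A\subset T_{u_n}E$ mod $0$, and \thetag{1-4} yields
$$
\mu(A\cap T_{g_n}A)\le\mu(T_{u_n}E\cap T_{g_n}A)=\mu(E\cap T_{g_n-u_n}A)\to\mu(E\cap T_vA)=0.
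$$
By \thetag{2-2}, $\mu(A)=0$.
As $\mu$ is $\sigma$-finite, $E\subset T_{-v}E$ mod $0$.
The complement of $E$ has the same stabilizer, so the same argument gives the opposite inclusion. \qed
\enddemo

\head 3. Proof of the main result
\endhead

Put
$$
h_n:=7^{n+1},\quad F_n:=[0,h_n),\quad
C_{n+1}:=\{h_n,\ 2h_n,\ 3h_n+1,\ 4h_n+1+\sqrt2\}.\tag3-1
$$
The differences of consecutive elements of $C_{n+1}$ are $h_n$, $h_n+1$ and $h_n+\sqrt2$, and $F_n+C_{n+1}\subset[h_n,6h_n)$.
So \thetag{1-1} and \thetag{1-2} hold, and \thetag{3-1} defines a rank-one flow $T$.
Its measure is infinite because $\mu(X_n)=7^{n+1}/4^n$.
Theorem~0.1 therefore follows from the next statement.

\proclaim{Theorem 3.1}
For the flow defined by \thetag{3-1}, every $T_t$ with $t\ne0$ has infinite ergodic index.
\endproclaim

\demo{Proof}
Fix $t\ne0$, $p\ge1$ and a measurable set $E\subset X^p$ invariant under $T_t\times\cdots\times T_t$.
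Let $H\subset\Bbb R^p$ be the stabilizer of $E$ for the product action.
It contains $t\bold 1$, where $\bold 1:=(1,\dots,1)$.

Write $h_n=k_nt+r_n$ with $k_n\in\Bbb Z$ and $0\le r_n<|t|$.
Pass to a subsequence along which $r_n$ converges to some $r$.
Let $a\in\{0,1,\sqrt2\}^p$.
Every coordinate of $g_n:=h_n\bold 1+a$ is a difference of two elements of $C_{n+1}$.
Hence $g_n$ is a difference of two elements of $C_{n+1}^p$, and \thetag{2-1} holds for the product action with $\delta=4^{-p}$.
Also,
$$
u_n:=k_nt\bold 1\in H\qquad\text{and}\qquad g_n-u_n\to r\bold 1+a.
$$
By Lemma~2.2, $r\bold 1+a\in H$.

The case $a=0$ gives $r\bold 1\in H$.
Subtracting, we get $\{0,1,\sqrt2\}^p\subset H$.
Thus the closed group $H$ contains the dense subgroup $(\Bbb Z+\sqrt2\,\Bbb Z)^p$, and so $H=\Bbb R^p$.
By Lemma~2.1, $E$ is null or conull. \qed
\enddemo

\head 4. Concluding remarks
\endhead

Nothing in this section is needed for Theorem~0.1.

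\subhead 4.1\endsubhead
Formula \thetag{3-1} is an effective construction of the kind requested in \cite{DaP, 4.1}.
Since a flow containing an ergodic transformation is ergodic, Theorem~3.1 also reproves the main theorem of \cite{DaSo}.

\subhead 4.2\endsubhead
Conversely, if a flow has infinite ergodic index then so does each of its nontrivial transformations.
This is implicit in \cite{I--W}, where weak mixing is shown to pass to cocompact subgroups.
Here is the classical argument.
Let $R$ be a Cartesian power of the flow, so that $R\times R$ is ergodic, and let $E$ be $R_t$-invariant, $t\ne0$.
The functions
$$
\varphi_k(x):=\int_0^1 1_E(R_{st}x)e^{-2\pi iks}\,ds,\qquad k\in\Bbb Z,
$$
satisfy $\varphi_k\circ R_u=e^{2\pi iku/t}\varphi_k$.
So $\varphi_k(x)\overline{\varphi_k(y)}$ is invariant under $R\times R$, and hence $\varphi_k$ is constant.
For $k\ne0$ this constant must be $0$.
Thus $1_E=\varphi_0$ is constant a.e.

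\subhead 4.3\endsubhead
Two extensions of Theorem~0.1 are stated in \cite{DaP, Theorems 4.1 and 4.2}, with the proofs left to the reader.
One concerns the products $T_{n_1t}\times\cdots\times T_{n_pt}$ with nonzero integers $n_i$, and the other concerns actions of $\Bbb R^d$.
With larger sets $C_n$, the same two lemmas give a statement that contains both.

\proclaim{Theorem 4.1}
For every $d\ge1$, some rank-one infinite measure preserving action $T$ of $\Bbb R^d$ has $T_{\gamma_1}\times\cdots\times T_{\gamma_p}$ ergodic for all $p\ge1$ and all $\gamma_1,\dots,\gamma_p\in\Bbb R^d\setminus\{0\}$.
\endproclaim

\demo{Proof}
Let $e_1,\dots,e_d$ be the standard basis, $\|\cdot\|$ the maximum norm, and
$$
\Sigma:=\{0,e_1,\dots,e_d,\sqrt2e_1,\dots,\sqrt2e_d\}.
$$
Start with $h_0:=1$.
Given $h_n$, put $q=q_n:=h_n+2$, $L:=2q^n$ and $J:=\{0,\dots,L-1\}^d$.
List all maps $J\to\Sigma$ as $w_1,\dots,w_M$, and let $C_{n+1}$ consist of the points
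$$
c(l,j):=n\bold 1+q(lLe_1+j)+w_l(j),\qquad 1\le l\le M,\ j\in J.
$$
The cubes $F_n+c(l,j)$ lie in distinct cells of the grid $n\bold 1+q\Bbb Z^d$, so \thetag{1-1} holds.
Let $h_{n+1}$ be the least positive integer satisfying \thetag{1-2} and $h_{n+1}^d\ge2h_n^d\,\#C_{n+1}$.
The last inequality makes $\mu$ infinite.

Let $a\in\Sigma$ and $k\in\Bbb Z^d$ with $0<\|k\|\le q^n$.
The proportion of $j\in J$ with $j+k\in J$ is at least $2^{-d}$.
For each such $j$, the proportion of $l$ with $w_l(j)=0$ and $w_l(j+k)=a$ is $(2d+1)^{-2}$.
For these pairs, $c(l,j)+qk+a=c(l,j+k)$.
So $qk+a$ satisfies \thetag{2-1} with $\delta:=2^{-d}(2d+1)^{-2}$.

Now let $E\subset X^p$ be invariant under $T_{\gamma_1}\times\cdots\times T_{\gamma_p}$.
Its stabilizer $H\subset\Bbb R^{dp}$ contains $\gamma:=(\gamma_1,\dots,\gamma_p)$.
We use Dirichlet's box principle.
Split the torus $\Bbb R^{dp}/q_n\Bbb Z^{dp}$ into $q_n^{dp}$ unit cubes.
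Two of the points $sq_n^2\gamma$, $s=0,1,\dots,q_n^{dp}$, fall into the same cube.
Hence there are $m_n\in\Bbb Z$ and $k_n=(k_{n,1},\dots,k_{n,p})\in(\Bbb Z^d)^p$ with
$$
q_n^2\le m_n\le q_n^{dp+2}\qquad\text{and}\qquad\|q_nk_n-m_n\gamma\|\le1.
$$
Since $q_n\to\infty$ and $\gamma_i\ne0$, we have $0<\|k_{n,i}\|\le q_n^n$ for all $i$ once $n$ is large.
Then for each $a\in\Sigma^p$, the vector $q_nk_n+a$ satisfies \thetag{2-1} for the product action with the constant $\delta^p$.
Pass to a subsequence along which $q_nk_n-m_n\gamma$ converges to some $r\in\Bbb R^{dp}$.
Lemma~2.2, with $u_n=m_n\gamma$, gives $r+\Sigma^p\subset H$, and so $\Sigma^p\subset H$.
This set generates a dense subgroup.
Therefore $H=\Bbb R^{dp}$, and Lemma~2.1 applies. \qed
\enddemo

\Refs
\widestnumber\key{DaSo}

\ref\key AFS\by T. Adams, N. Friedman and C. E. Silva
\paper Rank-one weak mixing for nonsingular transformations
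\jour Israel J. Math.\vol 102\yr 1997\pages 269--281\endref

\ref\key Ch\by R. V. Chacon
\paper Weakly mixing transformations which are not strongly mixing
\jour Proc. Amer. Math. Soc.\vol 22\yr 1969\pages 559--562\endref

\ref\key Da1\by A. I. Danilenko
\paper Funny rank-one weak mixing for nonsingular Abelian actions
\jour Israel J. Math.\vol 121\yr 2001\pages 29--54\endref

\ref\key Da2\bysame
\paper $(C,F)$-actions in ergodic theory
\inbook Geometry and dynamics of groups and spaces, Progr. Math. 265
\publ Birkh\"auser\yr 2008\pages 325--351\endref

\ref\key Da3\bysame
\paper Actions of finite rank: weak rational ergodicity and partial rigidity
\paperinfo arXiv:1403.2012\endref

\ref\key DaP\by A. I. Danilenko and K. K. Park
\paper Rank-one flows of transformations with infinite ergodic index
\jour Proc. Amer. Math. Soc.\vol 139\yr 2011\pages 201--207
\finalinfo arXiv:0910.2856\endref

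\ref\key DaSo\by A. I. Danilenko and A. V. Solomko
\paper Infinite measure preserving flows with infinite ergodic index
\jour Colloq. Math.\vol 115\yr 2009\pages 13--19\endref

\ref\key dJ\by A. del Junco
\paper A simple map with no prime factors
\jour Israel J. Math.\vol 104\yr 1998\pages 301--320\endref

\ref\key dJP\by A. del Junco and K. Park
\paper An example of a measure-preserving flow with minimal self-joinings
\jour J. Analyse Math.\vol 42\yr 1982/83\pages 199--209\endref

\ref\key I--W\by S. Iams, B. Katz, C. E. Silva, B. Street and K. Wickelgren
\paper On weakly mixing and doubly ergodic nonsingular actions
\jour Colloq. Math.\vol 103\yr 2005\pages 247--264\endref

\ref\key J--R\by \'E. Janvresse, A. A. Prikhod'ko, T. de la Rue and V. V. Ryzhikov
\paper Weak limits of powers of Chacon's automorphism
\paperinfo arXiv:1301.2904\endref

\ref\key KP\by S. Kakutani and W. Parry
\paper Infinite measure preserving transformations with ``mixing''
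\jour Bull. Amer. Math. Soc.\vol 69\yr 1963\pages 752--756\endref

\ref\key Sc\by K. Schmidt
\book Cocycles on ergodic transformation groups
\publ Macmillan Co. of India\publaddr Delhi\yr 1977\endref

\endRefs
\enddocument
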